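\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts,mathtools}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{quest}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\R}{\mathcal R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbM}{\mathbb M}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert#1\rvert\!\rvert\!\rvert}
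\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\title[A noncommutative Johnson--Schechtman theorem]{A noncommutative Johnson--Schechtman theorem and tight embeddings of symmetric operator ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
For $1\leq p<q<2$ and $\eps>0$, we show that the Schatten class $C_q^n$ embeds with distortion $1+\eps$ into $C_p^N$ with $N\leq C(p,q,\eps)\,n$. We also show that if a symmetric sequence space $E$ is isomorphic to a subspace of $L_p(0,1)$, then for every $\eta>0$ the $n\times n$ matrices with the norm of the ideal $C_E$ embed into $C_p^N$, $N=\lfloor(1+\eta)n\rfloor$, with distortion independent of $n$. This is a finite-dimensional form of the embedding theorem of Junge, Sukochev and Zanin in which the size of the matrices is optimal up to the factor $1+\eta$.
\end{abstract}
\maketitle

\section{Introduction}

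For a compact operator $x$ on $\ell_2$, let $\mu(x)=(\mu_i(x))_{i\geq1}$ be the list of its singular values, largest first. A symmetric Banach sequence space $E\subset c_0$ determines an ideal $C_E$ with norm
\[
 \norm{x}_{C_E}=\norm{\mu(x)}_E .
\]
Its diagonal operators form a copy of $E$, the commutative core of the ideal. We write $C_E^n$ for the space $\bbM_n$ of complex $n\times n$ matrices with this norm. The same notation applies when $E$ is an $n$-dimensional symmetric space, that is, $\bbC^n$ with a norm which is unchanged when the coordinates are permuted or multiplied by unimodular scalars. For $E=\ell_p$ we obtain the Schatten classes $C_p$ and $C_p^n$, whose norm is denoted by $\norm{\cdot}_p$. The operator norm is $\norm{\cdot}_\infty$. All embeddings below are linear, and the distortion of an embedding $V$ is $\norm{V}\norm{V^{-1}}$.

Junge \cite{J} discovered that $C_q$, $1<q<2$, is isometric to a subspace of the predual of a von Neumann algebra. Junge, Sukochev and Zanin \cite[Theorem~3]{JSZ} obtained an isomorphic result for general ideals. If $1\leq p<2$ and a separable symmetric sequence space $E\neq\ell_p$ embeds into $L_p(0,1)$, then $C_E$ embeds into the noncommutative $L_p$-space of the hyperfinite $\mathrm{II}_1$ factor $\R$. Gao and Huang \cite{GH} recently showed that an ideal can embed into the $L_p$-space of a finite von Neumann algebra although its core does not embed into $L_p(0,1)$.

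By approximation, the theorem of \cite{JSZ} embeds each $C_E^n$, with bounded distortion, into some $C_p^N$. The constructions of \cite{J,JSZ} take place in tensor powers of the original algebra, and we know of no earlier bound on $N$ which is polynomial in $n$, even for $E=\ell_q$ with $p<q<2$. In the commutative theory the corresponding problem has a celebrated solution. Johnson and Schechtman \cite{JS82} proved that $\ell_q^n$ embeds with distortion $1+\eps$ into $\ell_1^N$ with $N\leq C(q,\eps)n$; see also \cite{Pisier}, and \cite{BLM} for the target $\ell_p^N$. If a larger distortion is allowed, $N=(1+\eta)n$ suffices \cite{NZ,JS03,FG}. For matrices, such results are classical when $q=2$ \cite{FLM,ST}. Naor, Pisier and Schechtman \cite{NPS} pointed out that the sampling arguments which control the dimension for subspaces of $\ell_1$ seem to have no matrix counterpart, and Regev and Vidick \cite{RV} found subsets of $C_1$ whose nearly isometric embeddings need matrices of exponential size. This leads to the following problem.

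\begin{quest}\label{quest}
Let $1\leq p<2$, and let $E$ be a symmetric sequence space which embeds into $L_p(0,1)$, for instance $E=\ell_q$ with $p<q<2$. Does $C_E^n$ embed with bounded distortion into $C_p^N$ for some $N=O(n)$?
\end{quest}

We prove that the answer is positive. For Schatten classes the embedding can be made almost isometric.

\begin{theorem}\label{thm:JS}
Let $1\leq p<q<2$. There is a constant $C=C(p,q)$ such that $C_q^n$ embeds into $C_p^N$ with distortion at most $1+\eps$ whenever $0<\eps<1$ and
\[
 N\geq C\eps^{-pq/(q-p)}\,n .
\]
\end{theorem}

For general ideals, an arbitrarily small proportion of additional rows and columns is enough.

\begin{theorem}\label{thm:main}
Let $1\leq p<2$ and $0<\eta\leq1$. There is a constant $C=C(p,\eta)$ with the following property. If an $n$-dimensional symmetric space $E$ embeds into $L_p(0,1)$ with distortion $K$, then $C_E^n$ embeds into $C_p^{\lfloor(1+\eta)n\rfloor}$ with distortion at most $CK$.
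\end{theorem}

Comparison of dimensions shows that the size of the target can never be less than $n$. Theorem~\ref{thm:main} does not require $E$ to be an Orlicz space, or to have type larger than $p$.

Both theorems come from one concentration result. Let $D_1,\ldots,D_L\in\bbM_N$ be diagonal matrices with nonnegative entries and $\sum_lD_l^2\leq1$. Let $G_l,H_l$ be independent $N\times n$ matrices whose entries are independent complex Gaussian variables of mean $0$ and variance $1/N$. Define a random operator $T\colon\bbM_n\to\bbM_N$ and a seminorm $\Phi$ on $\bbM_n$ by
\begin{equation}\label{eq:T}
 Tx=\sum_{l=1}^LD_lG_l\,x\,H_l^*,\qquad \Phi(x)=\E\norm{Tx}_p .
\end{equation}
The seminorm $\Phi$ is unitarily invariant, so it can be computed on diagonal matrices. Put
\begin{equation}\label{eq:beta}
 \beta_i=1+\Bigg(\sum_{l:\ \norm{D_l}_\infty^2>i/N}\norm{D_l}_\infty^2\Bigg)^{1/2},\qquad
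 \norm{x}_\beta=\Bigg(\sum_{i=1}^n\beta_i^p\mu_i(x)^p\Bigg)^{1/p}.
\end{equation}
If the $D_l$ are scalar matrices, then $\norm{x}_\beta\leq2\norm{x}_p$.

\begin{theorem}\label{thm:conc}
For $1\leq p<2$ and $A\geq1$, there is a constant $C_0=C_0(p,A)$ with the following property. Let $0<\eps\leq1/4$, $\gamma>0$ and $n\log(2/\eps)\leq AN$. Put $\tn{x}=\Phi(x)+\gamma\norm{x}_p$, and assume that
\begin{equation}\label{eq:hyp}
 C_0\norm{x}_\beta\leq\eps\tn{x},\qquad x\in\bbM_n .
\end{equation}
Then some realization of $T$ satisfies
\[
 \big|\norm{Tx}_p-\Phi(x)\big|\leq5\eps\tn{x}\qquad\text{for all }x\in\bbM_n .
\]
\end{theorem}

A direct union bound does not prove this. A net in the unit sphere of $\bbM_n$ has $e^{cn^2}$ points, while for $x$ of small rank the variable $\norm{Tx}_p$ may depend on far fewer than $n^2$ Gaussian variables. We therefore reveal the singular vectors of $x$ in dyadic groups. At each step we move the corresponding Gaussian variables by a controlled amount, so as to end at a realization which is typical for the diagonal matrix $\mu(x)$.

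Several ingredients have known precursors. The weights $l^{-1/q}$ used for Theorem~\ref{thm:JS} are those of Pisier \cite{Pisier}. On diagonal matrices, \eqref{eq:T} is a sum of independent matrices of rank one, as in the models of free infinitely divisible laws in \cite{BG,CD}. The stepwise correction is in the spirit of Marton's coupling \cite{Marton}. The proof of Theorem~\ref{thm:main} starts from the averaging argument of Kwapie\'n and Sch\"utt \cite{KS}, and it combines a random operator with the identity, as is done for vectors in \cite{FG}.

\section{Uniform concentration}

Scalars are complex. Gaussian vectors are complex and centred, and a standard one has independent coordinates of variance $1$. The letters $c,C$ denote positive constants which may change from line to line, and $X\asymp Y$ means $cY\leq X\leq CY$. In this section the constants depend at most on $p$ and $A$.

We use the following classical facts about a standard Gaussian vector $g$ (see \cite{Maurey,LT}). For every Borel set $S$, every $t>0$ and every seminorm,
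\begin{equation}\label{eq:gauss}
 \Prob(g\in S)\,\Prob(\dist(g,S)\geq t)\leq e^{-t^2/4},\qquad
 \E\norm{g}^2\leq C(\E\norm{g})^2 .
\end{equation}
If $W$ is a real-bilinear function of two independent Gaussian vectors, such as $W=Tx$, then two applications of the second inequality give
\begin{equation}\label{eq:moments}
 \E\norm{W}_p^2\leq C(\E\norm{W}_p)^2 .
\end{equation}
Next, let $Z$ be a matrix with $r$ rows and independent Gaussian entries. Suppose that each variance is at most $\sigma_*^2$ and that the variances in each row have sum at most $\sigma^2$. Then
\begin{equation}\label{eq:opnorm}
 \Prob\big(\norm{Z}_\infty>2\sigma+C\sigma_*\sqrt{r+t}\big)\leq e^{-t},\qquad t>0 .
\end{equation}
To see this, note that for a unit vector $\xi$ the length of $\xi^*Z$ has mean at most $\sigma$ and is a $\sigma_*$-Lipschitz function of a standard Gaussian vector. Apply Gaussian concentration on a $1/2$-net of the sphere of $\bbC^r$ with at most $5^{2r}$ points.

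Since $C_p$ has cotype $2$ \cite{TJ}, the average of $\|\sum_j\pm y_j\|_p$ over the signs is at least $c(\sum_j\norm{y_j}_p^2)^{1/2}$. Let $x_1,\ldots,x_R$ be disjointly supported diagonal matrices. We apply this inequality to $y_j=Tx_j$ and to $y_j=x_j$. Unitary invariance and Minkowski's inequality then show that the norm of Theorem~\ref{thm:conc} satisfies
\begin{equation}\label{eq:lower2}
 \Big(\sum_j\tn{x_j}^2\Big)^{1/2}\leq C\,\tn{x_1+\cdots+x_R}.
\end{equation}

Put $h=\lfloor\log_2n\rfloor$. For $0\leq m\leq h$, let $P_m\in\bbM_n$ be the projection onto the coordinates $i$ with $2^m\leq i<2^{m+1}$. The columns of a matrix with these indices form its $m$th group of columns. Let $\D$ be the set of diagonal matrices $s\in\bbM_n$ with entries $s_1\geq\cdots\geq s_n\geq0$. We put $s_i=0$ for $i>n$.

\begin{lemma}\label{lem:correction}
Let $g=(g_0,\ldots,g_h)$ consist of independent standard Gaussian vectors, let $\A$ be a Borel set with $\Prob(g\in\A)\geq\alpha>0$, and let $t_0,\ldots,t_h>0$. There are Borel sets $\F_0,\ldots,\F_h$ such that
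\begin{enumerate}
\item[(i)] whether $y=(y_0,\ldots,y_h)$ belongs to $\F_m$ depends only on $y_0,\ldots,y_m$;
\item[(ii)] $\Prob(g\in\F_m)\leq2^{m+1}\alpha^{-1}e^{-t_m^2/4}$;
\item[(iii)] for every $y\notin\bigcup_m\F_m$ there is $y'\in\A$ with $\norm{y_m-y_m'}_2<t_m$ for all $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $f_m(y_0,\ldots,y_m)=\Prob((y_0,\ldots,y_m,g_{m+1},\ldots,g_h)\in\A)$, so that $f_{-1}\geq\alpha$ and $f_h=\ind_\A$. We define $y_m'$ inductively, as a countably valued Borel function of $y_0,\ldots,y_m$, in such a way that $f_m(y_0',\ldots,y_m')\geq2^{-m-1}\alpha$.

Given $y_0',\ldots,y_{m-1}'$, consider
\[
 S=\{z:\ f_m(y_0',\ldots,y_{m-1}',z)\geq2^{-m-1}\alpha\}.
\]
The function of $z$ appearing here is at most $1$ and has Gaussian mean at least $2^{-m}\alpha$. Hence $\Prob(g_m\in S)\geq2^{-m-1}\alpha$. Only countably many sets $S$ occur, and we fix a dense sequence in each. Let $y_m'$ be the first term of the sequence at distance less than $t_m$ from $y_m$. If there is no such term, we declare that $y\in\F_m$ and let $y_m'$ be the first term of the sequence.

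Property (i) is clear. Property (ii) follows from \eqref{eq:gauss} by conditioning on $g_0,\ldots,g_{m-1}$. Finally, $f_h(y')>0$ means that $y'\in\A$, which gives (iii).
\end{proof}

\begin{lemma}\label{lem:net}
Let $\tn{\cdot}$ be a unitarily invariant norm on $\bbM_n$ satisfying \eqref{eq:lower2}, and let $0<\eps<1$. There is a finite set $\U$ of unitary matrices such that
\begin{enumerate}
\item[(i)] for each $m$, the matrix $u(P_0+\cdots+P_m)$ takes at most $(C/\eps)^{4n2^m}$ values as $u$ runs over $\U$;
\item[(ii)] for every unitary $u$ there is $u'\in\U$ with $\tn{(u-u')s}\leq\eps\tn{s}$ for all $s\in\D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $0<\delta<1/2$. We choose the columns of the elements of $\U$ one group at a time. Suppose that the groups with index less than $m$ have been chosen. Among the isometries from $P_m\bbC^n$ into the orthogonal complement of these columns, fix a $\delta$-net for the operator norm with at most $(3/\delta)^{2n2^m}$ elements. The $m$th group is any element of this net. There are then at most $(3/\delta)^{4n2^m}$ choices for the groups $0,\ldots,m$.

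Let $v,v'$ be isometries with $\norm{v-v'}_\infty\leq\delta$ and range projections $Q,Q'$. The operator $a=v'v^*+(1-Q')(1-Q)$ satisfies
\[
 a-1=(v'-v)v^*-Q'(1-Q),\qquad a^*a=Q+(1-Q)(1-Q')(1-Q).
\]
Thus $\norm{a-1}_\infty\leq2\delta$. The unitary $z=a|a|^{-1}$ satisfies $zv=v'$ and $\norm{z-1}_\infty\leq4\delta$, and it fixes every vector orthogonal to the ranges of both $v$ and $v'$.

Starting from $u$, we multiply on the left by such unitaries for $m=0,\ldots,h$ in turn. At step $m$ the $m$th group of columns is moved into its net, and the earlier groups stay fixed. We arrive at some $u'\in\U$, and
\[
 (u'-u)s=\sum_me_m,\qquad\rank e_m\leq2^{m+1},\qquad\norm{e_m}_\infty\leq4\delta s_{2^m}.
\]
The terms with $2^m\leq i/4$ have total rank less than $i$. Therefore
\[
 \mu_i((u'-u)s)\leq4\delta\sum_{m:\ 2^m>i/4}s_{2^m}\leq4\delta\sum_{j\geq0}s_{\lceil2^ji/4\rceil}.
\]
For $j\leq2$, the diagonal matrix $(s_{\lceil2^ji/4\rceil})_{i\leq n}$ has norm at most $4\tn{s}$. For $j\geq3$ and $R=2^{j-2}$, the sequence $(s_{Ri})_i$ is dominated by each of the $R$ disjoint subsequences $(s_{Ri-r})_i$, $0\leq r<R$. By \eqref{eq:lower2}, its norm is at most $CR^{-1/2}\tn{s}$. Summing over $j$ gives $\tn{(u'-u)s}\leq C\delta\tn{s}$, and it remains to take $\delta=c\eps$.
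\end{proof}

The next lemma is an instance of real interpolation between $C_1$ and $C_2$.

\begin{lemma}\label{lem:interp}
Let $1\leq p<2$. If matrices $W_0,\ldots,W_h$ satisfy $\norm{W_m}_1\leq2^ma_m$ and $\norm{W_m}_2\leq2^{m/2}a_m$, then
\[
 \Big\|\sum_mW_m\Big\|_p\leq C\Big(\sum_m2^ma_m^p\Big)^{1/p}.
\]
\end{lemma}
\begin{proof}
For $p=1$ this is the triangle inequality. Otherwise let $p'>2$ be the conjugate exponent, let $\norm{z}_{p'}=1$, and put $\bar z_r=(r^{-1}\sum_{i\leq r}\mu_i(z)^2)^{1/2}$. Cutting the singular value decomposition of $z$ after $r=2^m$ terms, we get
\[
 |\Tr(zW_m)|\leq\sqrt r\,\bar z_r\norm{W_m}_2+\bar z_r\norm{W_m}_1\leq2^{m+1}\bar z_{2^m}a_m .
\]
The sequence $(\bar z_r)$ is non-increasing, so $\sum_m2^m\bar z_{2^m}^{p'}\leq2\sum_r\bar z_r^{p'}\leq C$ by Hardy's inequality in $\ell_{p'/2}$. H\"older's inequality and duality finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
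The assumptions imply $n\leq AN$ and $\eps\geq e^{-AN}$. Write $D_l(\omega)$, $1\leq\omega\leq N$, for the diagonal entries of $D_l$, and put
\[
 S_m=\{l:\ \norm{D_l}_\infty^2\leq2^m/N\}.
\]

\medskip
\noindent\textit{Typical realizations.}
Consider the conditions
\begin{gather}
 \Big\|\sum_lD_lG_lG_l^*D_l\Big\|_\infty\leq C,\qquad
 \Big\|\sum_lG_l^*D_l^2G_l\Big\|_\infty\leq C,\label{eq:G}\\
 \norm{H_l}_\infty\leq C\quad(l\notin S_0),\qquad
 \Big\|\sum_{l\in S_m}D_l(\omega)^2H_lP_mH_l^*\Big\|_\infty\leq\frac{C2^m}N\quad(m\leq h,\ \omega\leq N).\label{eq:H}
\end{gather}
Each is a bound on the norm of a Gaussian matrix. The parameters $(r,\sigma^2,\sigma_*^2)$ in \eqref{eq:opnorm} are, in order,
\[
 (N,\tfrac nN,\tfrac1N),\qquad(n,1,\tfrac1N),\qquad(N,\tfrac nN,\tfrac1N),\qquad(N,\tfrac{2^m}N,\tfrac{2^m}{N^2}).
\]
Since $\sum_l\norm{D_l}_\infty^2\leq N$, at most $N^2$ indices lie outside $S_0$, and there are at most $CN^2$ conditions in total. We take for $t$ a large multiple of $N$. Then, for any prescribed $c_1>0$ and a suitable $C$, all the conditions hold outside an event of probability at most $c_1\eps^2$.

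Let $s\in\D$. By Markov's inequality, and by the Paley--Zygmund inequality together with \eqref{eq:moments}, each of the events
\[
 \norm{Ts}_p\leq(1+\eps)\Phi(s),\qquad\norm{Ts}_p\geq(1-\eps)\Phi(s)
\]
has probability at least $c\eps^2$. Let $\A_s^+$ and $\A_s^-$ be the sets of arrays $(G_l,H_l)_l$ which satisfy \eqref{eq:H} and belong to the first or the second event, respectively. If $c_1$ is small enough, both sets still have probability at least $c\eps^2$, and \eqref{eq:G} holds with probability greater than $1/2$.

\medskip
\noindent\textit{Simultaneous correction on a net.}
Let $\D_0$ be an $\eps/3$-net in $\{s\in\D:\tn{s}=1\}$ with at most $(9/\eps)^n$ elements, and let $\U$ be given by Lemma~\ref{lem:net} for $\eps/3$. By the singular value decomposition,
\[
 \mathcal X=\{usv^*:\ u,v\in\U,\ s\in\D_0\}
\]
is an $\eps$-net in the unit sphere of $\tn{\cdot}$.

Let $g_m$ be the standard Gaussian vector formed by the $m$th groups of columns of all the matrices $\sqrt NG_l$ and $\sqrt NH_l$. Apply Lemma~\ref{lem:correction} to each set $\A_s^\pm$, $s\in\D_0$, with $t_m^2=C_1n2^m\log(2/\eps)$. For $u,v\in\U$, the rotated array $(G_lu,H_lv)_l$ has the same distribution as the original one. Whether it falls into $\F_m$ depends on $u$ and $v$ only through their groups $0,\ldots,m$. Hence the probability that some rotated array falls into one of the exceptional sets is at most
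\[
 2\Big(\frac9\eps\Big)^n\sum_{m\geq0}\Big(\frac C\eps\Big)^{8n2^m}\,\frac{2^{m+1}}{c\eps^2}\,e^{-t_m^2/4},
\]
which is less than $1/2$ for large $C_1$. Fix a realization for which this does not happen and \eqref{eq:G} holds.

Let $x=usv^*\in\mathcal X$ and choose a sign. There is an array $(G_l',H_l')_l\in\A_s^\pm$ such that $\Delta_l=G_lu-G_l'$ and $\Theta_l=H_lv-H_l'$ satisfy
\begin{equation}\label{eq:close}
 \sum_l\big(\norm{\Delta_lP_m}_2^2+\norm{\Theta_lP_m}_2^2\big)\leq\frac{t_m^2}N\leq C2^m,\qquad0\leq m\leq h .
\end{equation}
Let $T'$ be the operator \eqref{eq:T} built from this array. Then $Tx-T's=\sum_m(U_m+V_m+W_m)$, where
\[
 U_m=\sum_lD_lG_lu\,sP_m\Theta_l^*,\qquad
 V_m=\sum_{l\in S_m}D_l\Delta_l\,sP_m(H_l')^*,\qquad
 W_m=\sum_{l\notin S_m}D_l\Delta_l\,sP_m(H_l')^*.
\]

\medskip
\noindent\textit{Estimates of the three error terms.}
Note that $\norm{sP_m}_\infty=s_{2^m}$ and $\norm{sP_m}_2\leq2^{m/2}s_{2^m}$. We regard $U_m$ as the product of a block row and a block column. By \eqref{eq:G} and \eqref{eq:close},
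\begin{align*}
 \norm{U_m}_2&\leq\Big\|\sum_lD_lG_lG_l^*D_l\Big\|_\infty^{1/2}\Big(\sum_l\norm{sP_m\Theta_l^*}_2^2\Big)^{1/2}\leq C2^{m/2}s_{2^m},\\
 \norm{U_m}_1&\leq\Big(\sum_l\norm{D_lG_lusP_m}_2^2\Big)^{1/2}\Big(\sum_l\norm{P_m\Theta_l^*}_2^2\Big)^{1/2}\leq C2^ms_{2^m}.
\end{align*}

The matrices $H_l'$ satisfy \eqref{eq:H}. By the second condition there, the squared length of the $\omega$th row of $V_m$ is at most $C2^mN^{-1}s_{2^m}^2$ times the sum over $l$ of the squared lengths of the $\omega$th rows of $\Delta_lP_m$. We sum over $\omega$ and use \eqref{eq:close} and $2^m\leq AN$. This gives
\[
 \norm{V_m}_2\leq\frac{C2^ms_{2^m}}{\sqrt N}\leq C2^{m/2}s_{2^m},\qquad
 \norm{V_m}_1\leq\sqrt N\norm{V_m}_2\leq C2^ms_{2^m}.
\]

Finally, the Cauchy--Schwarz inequality yields $\sum_{l\notin S_m}\norm{D_l}_\infty\norm{\Delta_lP_m}_2\leq C2^{m/2}\beta_{2^m}$. Together with the first condition in \eqref{eq:H}, this shows that
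\[
 \norm{W_m}_2\leq C2^{m/2}\beta_{2^m}s_{2^m},\qquad\norm{W_m}_1\leq C2^m\beta_{2^m}s_{2^m}.
\]
We have $\beta_i\geq1$, and the sequence $(\beta_is_i)$ is non-increasing. Lemma~\ref{lem:interp} therefore gives
\[
 \norm{Tx-T's}_p\leq C\Big(\sum_m2^m\beta_{2^m}^ps_{2^m}^p\Big)^{1/p}\leq C_0\norm{x}_\beta,
\]
where $C_0$ depends only on $p$ and $A$. This is the constant in the statement.

\medskip
\noindent\textit{Passage to all matrices.}
By \eqref{eq:hyp}, $\norm{Tx-T's}_p\leq\eps$. Using both signs and $\Phi(x)=\Phi(s)\leq1$, we obtain $|\norm{Tx}_p-\Phi(x)|\leq2\eps$ for all $x\in\mathcal X$. The norm $R$ of $T\colon(\bbM_n,\tn{\cdot})\to C_p^N$ thus satisfies $R\leq1+2\eps+\eps R$, so $R\leq2$. If now $\tn{x}=1$, replacing $x$ by a point of $\mathcal X$ within distance $\eps$ changes $\norm{Tx}_p$ by at most $2\eps$ and $\Phi(x)$ by at most $\eps$. The theorem follows by homogeneity.
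\end{proof}

\section{Proof of Theorem~\ref{thm:JS}}

We begin by computing the expected norm, in the generality needed for both theorems. If $\chi(u)$ is one of the functions $\min\{1,u\}$, $\log(1+u)$ and $1-e^{-u}$, a change of variable gives
\begin{equation}\label{eq:layers}
 \int_0^\infty\chi(t^2/\lambda^2)\,\lambda^{p-1}\,d\lambda=c(p,\chi)\,t^p,\qquad t\geq0,
\end{equation}
and $0<c(p,\chi)<\infty$ because $p<2$.

\begin{lemma}\label{lem:mean}
Let $1\leq p<2$. Let $(B_\alpha)$ be a finite family of nonempty subsets of $\{1,\ldots,N\}$, any two of which are nested or disjoint, and let $t_\alpha\geq0$. Let $g_\alpha,h_\alpha$ be independent Gaussian vectors in $\bbC^N$ with diagonal covariance matrices $|B_\alpha|^{-1}\ind_{B_\alpha}$ and $N^{-1}1$, respectively. Put
\[
 W=\sum_\alpha t_\alpha g_\alpha h_\alpha^*,\qquad
 m_\lambda(\omega)=\sum_{\alpha:\ \omega\in B_\alpha}\frac{\min\{1,t_\alpha^2/\lambda^2\}}{|B_\alpha|}.
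\]
Then, with constants depending only on $p$,
\[
 (\E\norm{W}_p)^p\asymp\sum_{\omega=1}^N\int_0^\infty\min\{1,m_\lambda(\omega)\}\,\lambda^{p-1}\,d\lambda .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:moments}, we may estimate $\E\norm{W}_p^p$ instead.

\medskip
\noindent\textit{The upper estimate.}
Fix $\lambda>0$ and put $b_\alpha=\min\{1,t_\alpha^2/\lambda^2\}$. Call $\alpha$ saturated if the sum of $b_{\alpha'}/|B_{\alpha'}|$ over all $\alpha'$ with $B_{\alpha'}\supseteq B_\alpha$ exceeds $1$. In that case $B_\alpha$ is contained in $O=\{\omega:m_\lambda(\omega)>1\}$. The sets $B_\alpha$ containing a given $\omega$ form a chain. Looking at the smallest unsaturated one, we see that
\begin{equation}\label{eq:unsat}
 \sum_{\alpha\text{ unsaturated},\ \omega\in B_\alpha}\frac{b_\alpha}{|B_\alpha|}\leq\min\{1,m_\lambda(\omega)\}.
\end{equation}
Let $W''$ be the sum of the unsaturated terms of $W$ with $t_\alpha\leq\lambda$, and let $W'=W-W''$. The saturated terms have their ranges in $\bbC^O$. Hence $\rank W'$ is at most $|O|$ plus the number of unsaturated $\alpha$ with $t_\alpha>\lambda$. Since $\mu_{i+\rank W'}(W)\leq\mu_i(W'')$, we obtain
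\begin{align*}
 \E\sum_i\min\{1,\mu_i(W)^2/\lambda^2\}
 &\leq\E\rank W'+\lambda^{-2}\E\norm{W''}_2^2\\
 &\leq|O|+\sum_{\alpha\text{ unsaturated}}b_\alpha
 \leq2\sum_\omega\min\{1,m_\lambda(\omega)\},
\end{align*}
where the last step uses \eqref{eq:unsat}. Now integrate by means of \eqref{eq:layers}.

\medskip
\noindent\textit{The lower estimate.}
Put $Y=\sum_\alpha t_\alpha^2g_\alpha g_\alpha^*$. Conditionally on $(g_\alpha)$, the matrix $W$ is distributed as $Y^{1/2}Z$, where $Z\in\bbM_N$ has independent Gaussian entries of variance $1/N$. By \eqref{eq:gauss} and \eqref{eq:opnorm},
\[
 \|Y^{1/2}\|_p=\|\E_ZY^{1/2}ZZ^*\|_p\leq\big(\E_Z\|Y^{1/2}Z\|_p^2\big)^{1/2}\big(\E\norm{Z}_\infty^2\big)^{1/2}\leq C\,\E_Z\|Y^{1/2}Z\|_p .
\]
Hence $\E\norm{W}_p^p\geq c\,\E\Tr Y^{p/2}$.

We compare $Y$ with a diagonal matrix. For a positive definite matrix $R$ and a vector $g$, we have $\log\det(R+gg^*)=\log\det R+\log(1+g^*R^{-1}g)$. The variable $g_\alpha^*R^{-1}g_\alpha$ is distributed as $\sum_i\nu_i|\zeta_i|^2$, where $(\zeta_i)$ is a standard Gaussian vector, $\nu_i\geq0$, and $\sum_i\nu_i$ is the average of $(R^{-1})_{\omega\omega}$ over $\omega\in B_\alpha$. Put $c_0=\exp\E\log|\zeta_1|^2>0$. For $\tau\geq0$ the function $(y_i)\mapsto\log(1+\tau\sum_i\nu_ie^{y_i})$ is convex. Two applications of Jensen's inequality give
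\[
 \E\log(1+\tau g_\alpha^*R^{-1}g_\alpha)\geq\log\Big(1+c_0\tau\sum_i\nu_i\Big)
 \geq\frac1{|B_\alpha|}\sum_{\omega\in B_\alpha}\log\big(1+c_0\tau(R^{-1})_{\omega\omega}\big).
\]
Choose points $\omega_\alpha\in B_\alpha$ independently and uniformly, and let $e_\omega$ be the unit vectors of $\bbC^N$. The last inequality shows that $\E\log\det(1+Y/\lambda^2)$ does not increase when we replace the vectors $g_\alpha$, one at a time, by $\sqrt{c_0}\,e_{\omega_\alpha}$. By \eqref{eq:layers},
\[
 \E\Tr Y^{p/2}\geq c_0^{p/2}\sum_\omega\E Y_\omega^{p/2},\qquad
 Y_\omega=\sum_\alpha t_\alpha^2\ind_{\{\omega_\alpha=\omega\}}.
\]
Since $1-e^{-u}\geq\frac12\min\{1,u\}$, independence gives
\[
 \E\big(1-e^{-Y_\omega/\lambda^2}\big)\geq1-e^{-m_\lambda(\omega)/2}\geq\tfrac14\min\{1,m_\lambda(\omega)\}.
\]
One more use of \eqref{eq:layers} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:JS}]
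In this proof the constants depend on $p$ and $q$. Let $0<\eps\leq1/18$ and $N\geq C_2\eps^{-pq/(q-p)}n$, where $C_2\geq2$ will be chosen below. Then $n\log(2/\eps)\leq N$.

Let $g_j,h_j$, $j\geq1$, be independent Gaussian vectors in $\bbC^N$ with covariance $N^{-1}1$, and put
\[
 \Xi(t)=\E\Big\|\sum_jt_jg_jh_j^*\Big\|_p,\qquad t\in\ell_2 .
\]
This is a symmetric norm, and $\Xi(t)\leq N^{1/p-1/2}\norm{t}_2$. By Lemma~\ref{lem:mean} and \eqref{eq:layers}, $\Xi(t)\asymp\norm{t}_p$ if $t$ has at most $N$ nonzero entries. Hence $w=(j^{-1/q})_{j\geq1}\in\ell_2$ satisfies
\begin{equation}\label{eq:w}
 \Xi(w)\geq cN^{1/p-1/q},\qquad\Xi(w\ind_{[1,n]})\leq Cn^{1/p-1/q}.
\end{equation}
Choose $L$ with $N^{1/p-1/2}\|w\ind_{(L,\infty)}\|_2\leq1$. Put $\kappa=\norm{w}_2^{-1}$, and define $T$ by \eqref{eq:T} with the scalar matrices $D_l=\kappa w_l$, $l\leq L$.

Let $\norm{x}_q=1$. For $\lambda>0$, the number of pairs $(i,l)$ with $i\leq n$, $l\geq1$ and $\mu_i(x)w_l\geq\lambda$ equals $\sum_i\lfloor\mu_i(x)^q/\lambda^q\rfloor$. It therefore lies between $\lambda^{-q}-n$ and $\lambda^{-q}$. So the non-increasing rearrangement $t$ of the family $(\mu_i(x)w_l)_{i,l}$ satisfies $w_{j+n}\leq t_j\leq w_j$ for all $j$. Now $\Phi(x)=\kappa\,\Xi((\mu_i(x)w_l)_{i\leq n,\,l\leq L})$, and the terms with $l>L$ have $\Xi$-norm at most $1$. By \eqref{eq:w},
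\[
 \kappa\,\Xi(w)-Cn^{1/p-1/q}\leq\Phi(x)\leq\kappa\,\Xi(w).
\]

Since $\norm{\cdot}_\beta\leq2\norm{\cdot}_p$, Theorem~\ref{thm:conc} applies with $A=1$ and $\gamma=2C_0/\eps$. It gives a realization of $T$ with
\[
 \big|\norm{Tx}_p-\Phi(x)\big|\leq5\eps\Phi(x)+10C_0\norm{x}_p,\qquad x\in\bbM_n .
\]
If $\norm{x}_q=1$, then $\norm{x}_p\leq n^{1/p-1/q}$, and we conclude that
\[
 \big|\norm{Tx}_p-\kappa\,\Xi(w)\big|\leq5\eps\kappa\,\Xi(w)+Cn^{1/p-1/q}\leq6\eps\kappa\,\Xi(w).
\]
The last inequality follows from \eqref{eq:w} once $C_2$ is large. Thus $T\colon C_q^n\to C_p^N$ has distortion at most $(1+6\eps)/(1-6\eps)\leq1+18\eps$. Replacing $\eps$ by $\eps/18$ proves the theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

A symmetric subspace of $L_p(0,1)$ is in general an average of many Orlicz spaces. Giving each of them its own diagonal block would make the matrices too large. Instead we assign one Orlicz norm to each row, and arrange that nearby rows agree at the first scales, so that Lemma~\ref{lem:mean} applies.

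Fix a power $\Lambda$ of $16$, depending only on $p$, such that
\begin{equation}\label{eq:Lambda}
 \Lambda^{1/p-1/2}\geq2^{11}.
\end{equation}
If $\eta n<1$, the identity from $C_E^n$ to $C_p^n$ has distortion at most $n^2\leq\eta^{-2}$. So we assume that $\eta n\geq1$, and let $N=\Lambda^J$ be the largest power of $\Lambda$ not exceeding $\eta n$. Then $N\leq n\leq\Lambda N/\eta$. We shall embed $C_E^n$ into $C_p^{n+N}$. Unless stated otherwise, constants in this section depend only on $p$ and $\eta$.

Choose $f_1,\ldots,f_n\in L_p(0,1)$ with $\norm{a}_E\leq\|\sum_ia_if_i\|_{L_p}\leq K\norm{a}_E$ for all $a\in\bbC^n$. Let $\pi$ be a uniformly distributed permutation, let $\zeta_i$ be independent uniform points of the unit circle, independent of $\pi$, and put
\[
 \norm{a}_F=\Big(\E\Big\|\sum_ia_i\zeta_if_{\pi(i)}\Big\|_{L_p}^p\Big)^{1/p}.
\]
By symmetry, $\norm{a}_E\leq\norm{a}_F\leq K\norm{a}_E$. It is thus enough to embed $C_F^n$ with distortion at most $C$.

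For a non-decreasing function $\varphi\colon[0,\infty)\to[0,\infty)$ and $a\in\bbC^n$, define
\[
 I(\varphi,a)=\int_0^\infty\min\Big\{N,\sum_{i=1}^n\varphi(|a_i|^2/\lambda^2)\Big\}\lambda^{p-1}\,d\lambda .
\]
This quantity is monotone and subadditive in $\varphi$. It satisfies $I(b\varphi,a)\leq bI(\varphi,a)$ for $b\geq1$, and $I(\varphi(b^2\,\cdot\,),a)=b^pI(\varphi,a)$ for $b>0$. For a sequence $d=(d_0,\ldots,d_J)$ of nonnegative numbers, put
\[
 \varphi_d(u)=\sum_{k=0}^J\min\{\Lambda^k,d_k^2u\}.
\]
Let $I_k(a)$ be the value of $I(\varphi,a)$ for $\varphi(u)=\min\{\Lambda^k,u\}$. By \eqref{eq:layers}, with constants depending only on $p$,
\begin{equation}\label{eq:Ik}
 c\Lambda^{k(1-p/2)}\sum_{i\leq N/\Lambda^k}\mu_i(a)^p\leq I_k(a)\leq C\Lambda^{k(1-p/2)}\norm{a}_p^p .
\end{equation}
Here $\mu(a)$ is the non-increasing rearrangement of $(|a_i|)$. Finally, let $\mathcal B_k$ be the partition of $\{1,\ldots,N\}$ into $16^k$ intervals of equal length, $0\leq k\leq J$.

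\begin{lemma}\label{lem:normal}
There is $k_1=k_1(p,\eta)\geq1$ such that for every integer $k_0\geq k_1$ one can find $\theta>0$ and functions $d_0,\ldots,d_J\colon\{1,\ldots,N\}\to[0,1]$ with the following properties:
\begin{enumerate}
\item[(i)] $d_k$ is constant on each interval of $\mathcal B_k$, $d_k=0$ for $k<k_0$, and $\sum_kd_k^2\leq1$;
\item[(ii)] with constants depending only on $p$, $\eta$ and $k_0$,
\[
 \theta\norm{a}_F^p\asymp\norm{a}_p^p+\frac1N\sum_{\omega=1}^NI(\varphi_{d(\omega)},a),\qquad a\in\bbC^n .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
\textit{An average of Orlicz functionals.}
Let $0\leq c_{ij}\leq1$, $S=\sum_ic_{i\pi(i)}$ and $m=\E S=n^{-1}\sum_{i,j}c_{ij}$. Then
\begin{equation}\label{eq:KS}
 \tfrac14\min\{1,m\}\leq\E\min\{1,S\}\leq\min\{1,m\}.
\end{equation}
The upper bound is clear. For the lower bound we may divide the $c_{ij}$ by $m$ when $m>1$, and so assume that $m\leq1$. Then $\E S^2\leq m+2m^2\leq3m$, and we use $\min\{1,S\}\geq S-S^2/4$.

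By Khintchine's inequality, $\norm{a}_F^p\asymp\int_0^1\E(\sum_i|a_if_{\pi(i)}(t)|^2)^{p/2}\,dt$. We use \eqref{eq:layers} and then apply \eqref{eq:KS} with $c_{ij}=\min\{1,|a_if_j(t)|^2/\lambda^2\}$. Since $n\asymp N$, this gives
\[
 n\norm{a}_F^p\asymp\int_0^1I(\psi_t,a)\,dt,\qquad\psi_t(u)=\sum_{j=1}^n\min\{1,w_j(t)^2u\},
\]
where $w_1(t)\geq\cdots\geq w_n(t)$ is the rearrangement of $(|f_j(t)|)_j$.

Put $\sigma_k=(\sum_{j\geq\Lambda^k}w_j^2)^{1/2}$ for $0\leq k\leq J$. We claim that
\[
 \psi_t(u)\asymp\psi_t^*(u):=\max_{0\leq k\leq J}\min\{\Lambda^k,\sigma_k(t)^2u\}.
\]
For each $k$, either the first $\Lambda^k$ terms of $\psi_t(u)$ equal $1$, or all terms with $j\geq\Lambda^k$ equal $w_j(t)^2u$. This proves that $\psi_t\geq\psi_t^*$. Conversely, if $k$ is the least index with $\sigma_k(t)^2u<\Lambda^k$, then
\[
 \psi_t(u)\leq\Lambda^k-1+\sigma_k(t)^2u\leq(\Lambda+1)\psi_t^*(u).
\]
If there is no such index, then $\psi_t(u)\leq n\leq CN=C\psi_t^*(u)$.

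\medskip
\noindent\textit{Change of density.}
Choose a strictly positive probability density $\rho$ on $(0,1)$ which dominates $2^{-k-1}\sigma_k^p/\norm{\sigma_k}_{L_p}^p$ for every $k$ with $\sigma_k\neq0$. Replace $dt$ by $\rho\,dt$ and $\sigma_k$ by $\rho^{-1/p}\sigma_k$. This changes neither $\int I(\psi_t^*,a)$ nor the norms $\norm{\sigma_k}_{L_p}$. Next multiply all the $\sigma_k$ by one scalar so that $\norm{\sigma_0}_{L_p}=1/4$. We keep the same notation for the new functions and write $\Sigma(a)=\int I(\psi_t^*,a)$, the integral being taken with respect to the new probability measure. Then $\Sigma(a)\asymp\theta\norm{a}_F^p$ for some $\theta>0$, and
\begin{equation}\label{eq:density}
 \norm{\sigma_k}_{L_\infty}^p\leq2^{k+1}\norm{\sigma_k}_{L_p}^p,\qquad
 \norm{\sigma_k}_{L_p}^pI_k(a)\leq\Sigma(a).
\end{equation}
In particular, $1/2\geq\sigma_0\geq\sigma_1\geq\cdots$, and \eqref{eq:Ik} with $k=0$ gives $\norm{a}_p^p\leq C\Sigma(a)$.

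\medskip
\noindent\textit{Rounding.}
Let $\tilde\sigma_k(t)$ be the largest element of $\{0,\Lambda^{-1},\Lambda^{-2},\ldots\}$ not exceeding $\sigma_k(t)$, and let $\tilde\sigma_{J+1}=0$. Put $d_k=\tilde\sigma_k$ where $\tilde\sigma_{k+1}<\tilde\sigma_k$, and $d_k=0$ elsewhere. For each $t$, the nonzero numbers $d_k(t)$ form a strictly decreasing sequence of negative powers of $\Lambda$. Hence $\sum_kd_k^2\leq1$, and comparison with two geometric series shows that $\varphi_{d(t)}(u)$ is at most four times its largest term. That term equals $\max_k\min\{\Lambda^k,\tilde\sigma_k(t)^2u\}$, because we have kept the last index in each run of equal values. Therefore
\begin{equation}\label{eq:rounded}
 \int I(\varphi_{d(t)},a)\asymp\Sigma(a).
\end{equation}

\medskip
\noindent\textit{Two deletions.}
If we replace $d_k$ by $0$ on a set $X$, the left side of \eqref{eq:rounded} does not increase, and by subadditivity it decreases by at most $I_k(a)\int_Xd_k^p$.

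First replace $d_k(t)$ by $0$ whenever $k<k_0$ or $d_k(t)<\Lambda^{-k}$. By \eqref{eq:Ik}, the loss is at most
\[
 C\Big(\sum_{k<k_0}\Lambda^{k(1-p/2)}+\sum_{k\geq0}\Lambda^{k(1-3p/2)}\Big)\norm{a}_p^p\leq C(k_0)\norm{a}_p^p .
\]
Now the vector $(d_0(t),\ldots,d_k(t))$ is determined by the positions of its nonzero entries, a subset of $\{1,\ldots,k\}$, and by their values, a subset of $\{\Lambda^{-1},\ldots,\Lambda^{-k}\}$. So it takes at most $4^k$ values. Only the distribution of $d(t)$ matters, and we realize this distribution on $(0,1)$, with Lebesgue measure, by listing the values in lexicographic order. Each $d_k$ then becomes a step function with fewer than $4^k$ jumps.

Second, for each $k$, divide $(0,1)$ into $16^k$ equal intervals and replace $d_k$ by $0$ on those where it is not constant. Their total length is at most $4^{-k}$. By \eqref{eq:density}, the loss is at most
\[
 \sum_{k\geq k_0}4^{-k}\norm{\sigma_k}_{L_\infty}^pI_k(a)\leq2^{2-k_0}\Sigma(a).
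\]
Choose $k_1$ so that $2^{2-k_1}$ is at most half of the lower constant in \eqref{eq:rounded}. For the resulting functions $d_k$ we then have $\norm{a}_p^p+\int_0^1I(\varphi_{d(t)},a)\,dt\asymp\Sigma(a)$, with constants that may also depend on $k_0$. Since $16^J$ divides $N$, these functions can be regarded as functions on $\{1,\ldots,N\}$. They satisfy (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k_0\geq k_1$ be an integer to be specified, and take the functions $d_k$ from Lemma~\ref{lem:normal}. Put $M=\Lambda/16$. We index the matrices $D_l$ by the triples $l=(k,B,j)$ with $0\leq k\leq J$, $B\in\mathcal B_k$ and $1\leq j\leq M^k$, and set
\[
 D_l=M^{-k/2}d_k(B)\ind_B,
\]
where $d_k(B)$ is the value of $d_k$ on $B$. Then $\sum_lD_l^2=\sum_kd_k^2\leq1$. Define $T$ and $\Phi$ by \eqref{eq:T}.

For $s\in\D$, the matrix $Ts$ has the form considered in Lemma~\ref{lem:mean}, with $\alpha=(k,B,j,i)$, $B_\alpha=B$ and $t_\alpha=\Lambda^{-k/2}d_k(B)s_i$. Since $M^k/|B|=\Lambda^k/N$, we have $Nm_\lambda(\omega)=\sum_i\varphi_{d(\omega)}(s_i^2/\lambda^2)$. Hence
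\begin{equation}\label{eq:Phi}
 \Phi(x)^p\asymp\frac1N\sum_{\omega=1}^NI(\varphi_{d(\omega)},\mu(x)),\qquad x\in\bbM_n,
\end{equation}
with constants depending only on $p$.

It remains to check \eqref{eq:hyp}. Let $\delta_k=\max_\omega d_k(\omega)$. If $l=(k,B,j)$ and $\norm{D_l}_\infty^2>i/N$, then $i\leq N/M^k$. The sum of $\norm{D_l}_\infty^2$ over all $l$ with a given $k$ is at most $16^k\delta_k^2$. Therefore
\[
 \norm{x}_\beta\leq\norm{x}_p+\sum_{k\geq k_0}4^k\delta_k\Big(\sum_{i\leq N/M^k}\mu_i(x)^p\Big)^{1/p}.
\]
On the other hand, $d_k=\delta_k$ on at least one interval of $\mathcal B_k$, and $N/M^k=16^kN/\Lambda^k$. So \eqref{eq:Phi} and \eqref{eq:Ik} give
\[
 \Phi(x)^p\geq c\,16^{-k}\delta_k^pI_k(\mu(x))\geq c\,256^{-k}\Lambda^{k(1-p/2)}\delta_k^p\sum_{i\leq N/M^k}\mu_i(x)^p .
\]
By \eqref{eq:Lambda}, $4^k256^{k/p}\Lambda^{-k(1/p-1/2)}\leq2^{-k}$. We conclude that
\[
 \norm{x}_\beta\leq\norm{x}_p+C_32^{-k_0}\Phi(x),
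\]
where $C_3$ depends only on $p$.

Take $\eps=1/10$ and $A=3\Lambda/\eta$, so that $n\log(2/\eps)\leq AN$. Let $C_0=C_0(p,A)$ and $\gamma=10C_0$, and let $k_0\geq k_1$ be the least integer with $C_0C_32^{-k_0}\leq1/10$. All these numbers depend only on $p$ and $\eta$, and \eqref{eq:hyp} holds. By Theorem~\ref{thm:conc}, some realization of $T$ satisfies
\[
 \big|\norm{Tx}_p-\Phi(x)\big|\leq\tfrac12\Phi(x)+\tfrac\gamma2\norm{x}_p,\qquad x\in\bbM_n .
\]
Let $Vx=x\oplus Tx\in\bbM_{n+N}$. By \eqref{eq:Phi} and Lemma~\ref{lem:normal},
\[
 \norm{Vx}_p^p=\norm{x}_p^p+\norm{Tx}_p^p\asymp\norm{x}_p^p+\Phi(x)^p\asymp\theta\norm{\mu(x)}_F^p .
\]
Since $n+N\leq\lfloor(1+\eta)n\rfloor$, the theorem is proved.
\end{proof}

\begin{remark}
One cannot take $\eta=0$. An embedding of $C_q^n$ into $C_p^n$ is onto. For $p<q\leq2$, the space $C_q^n$ is within Banach--Mazur distance $n^{1/q-1/2}$ of a Hilbert space, whereas $C_p^n$ contains $\ell_p^n$, whose distance from a Hilbert space is $n^{1/p-1/2}$. So the distortion is at least $n^{1/p-1/q}$.
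\end{remark}

\begin{remark}
Lemma~\ref{lem:normal} uses that the core embeds into a commutative $L_p$-space. Theorem~\ref{thm:main} therefore gives no uniform bound for the ideals constructed in \cite{GH}, and we do not claim a converse to it.
\end{remark}

\section{Some consequences}

We first apply Theorem~\ref{thm:main} to the Orlicz ideals, which are a main example in \cite{JSZ}, and to symmetric function spaces. For such a space $G(0,\infty)$ and $\tau>0$, the norm of $x$ in $G(\bbM_n,\tau\Tr)$ is the norm of the step function $\sum_i\mu_i(x)\ind_{((i-1)\tau,\,i\tau)}$.

\begin{corollary}
Let $1\leq p<2$ and $0<\eta\leq1$. The following spaces embed into $C_p^{\lfloor(1+\eta)n\rfloor}$ with distortion bounded independently of $n$ and $\tau$:
\begin{enumerate}
\item[(i)] $C_E^n$, where $E=\ell_\Psi$ and $\Psi$ is an Orlicz function such that $\Psi(t)/t^p$ is non-decreasing and $\Psi(t)/t^2$ is non-increasing;
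\item[(ii)] $G(\bbM_n,\tau\Tr)$, where $G(0,\infty)$ is a symmetric Banach function space which embeds into $L_p(0,1)$.
\end{enumerate}
\end{corollary}
\begin{proof}
In case (i), $\ell_\Psi$ embeds into $L_p(0,1)$ by the theorem of Bretagnolle and Dacunha-Castelle \cite{BDC}. In case (ii), $G(\bbM_n,\tau\Tr)=C_E^n$, where $E$ is the symmetric subspace of $G(0,\infty)$ spanned by the indicators of $n$ disjoint intervals of length $\tau$. In both cases Theorem~\ref{thm:main} applies with $K$ independent of $n$ and $\tau$.
\end{proof}

By duality, Theorem~\ref{thm:JS} also approximates Schatten balls by linear images of operator norm balls of comparable size.

\begin{corollary}
Let $2<r<\infty$ and $0<\eps<1$. For some $N\leq C(r)\eps^{-r}n$, there is a quotient of $(\bbM_N,\norm{\cdot}_\infty)$ whose Banach--Mazur distance from $C_r^n$ is at most $1+\eps$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:JS} with $p=1$ and $q=r/(r-1)$, so that $pq/(q-p)=r$, and take the adjoint of the embedding.
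\end{proof}

\begin{thebibliography}{99}
\bibitem{BG} F. Benaych-Georges, \emph{Classical and free infinitely divisible distributions and random matrices}, Ann. Probab. 33 (2005), 1134--1170.
\bibitem{BLM} J. Bourgain, J. Lindenstrauss and V. Milman, \emph{Approximation of zonoids by zonotopes}, Acta Math. 162 (1989), 73--141.
\bibitem{BDC} J. Bretagnolle and D. Dacunha-Castelle, \emph{Application de l'\'etude de certaines formes lin\'eaires al\'eatoires au plongement d'espaces de Banach dans des espaces $L^p$}, Ann. Sci. \'Ecole Norm. Sup. (4) 2 (1969), 437--480.
\bibitem{CD} T. Cabanal-Duvillard, \emph{A matrix representation of the Bercovici--Pata bijection}, Electron. J. Probab. 10 (2005), 632--661.
\bibitem{FLM} T. Figiel, J. Lindenstrauss and V. Milman, \emph{The dimension of almost spherical sections of convex bodies}, Acta Math. 139 (1977), 53--94.
\bibitem{FG} O. Friedland and O. Gu\'edon, \emph{Sparsity and non-Euclidean embeddings}, Israel J. Math. 197 (2013), 329--345.
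\bibitem{GH} C. Gao and J. Huang, \emph{Non-equivalence of $L_p$-embeddings of symmetric operator ideals and their commutative cores}, arXiv:2611.40414.
\bibitem{JS82} W. B. Johnson and G. Schechtman, \emph{Embedding $\ell_p^m$ into $\ell_1^n$}, Acta Math. 149 (1982), 71--85.
\bibitem{JS03} W. B. Johnson and G. Schechtman, \emph{Very tight embeddings of subspaces of $L_p$, $1\leq p<2$, into $\ell_p^n$}, Geom. Funct. Anal. 13 (2003), 845--851.
\bibitem{J} M. Junge, \emph{Embeddings of non-commutative $L_p$-spaces into non-commutative $L_1$-spaces, $1<p<2$}, Geom. Funct. Anal. 10 (2000), 389--406.
\bibitem{JSZ} M. Junge, F. Sukochev and D. Zanin, \emph{Embeddings of operator ideals into $\mathcal L_p$-spaces on finite von Neumann algebras}, Adv. Math. 312 (2017), 473--546.
\bibitem{KS} S. Kwapie\'n and C. Sch\"utt, \emph{Some combinatorial and probabilistic inequalities and their application to Banach space theory}, Studia Math. 82 (1985), 91--106.
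\bibitem{LT} M. Ledoux and M. Talagrand, \emph{Probability in Banach spaces}, Springer, Berlin, 1991.
\bibitem{Marton} K. Marton, \emph{A simple proof of the blowing-up lemma}, IEEE Trans. Inform. Theory 32 (1986), 445--446.
\bibitem{Maurey} B. Maurey, \emph{Some deviation inequalities}, Geom. Funct. Anal. 1 (1991), 188--197.
\bibitem{NPS} A. Naor, G. Pisier and G. Schechtman, \emph{Impossibility of dimension reduction in the nuclear norm}, Discrete Comput. Geom. 63 (2020), 319--345.
\bibitem{NZ} A. Naor and A. Zvavitch, \emph{Isomorphic embedding of $\ell_p^n$, $1<p<2$, into $\ell_1^{(1+\varepsilon)n}$}, Israel J. Math. 122 (2001), 371--380.
\bibitem{Pisier} G. Pisier, \emph{On the dimension of the $\ell_p^n$-subspaces of Banach spaces, for $1\leq p<2$}, Trans. Amer. Math. Soc. 276 (1983), 201--211.
\bibitem{RV} O. Regev and T. Vidick, \emph{Bounds on dimension reduction in the nuclear norm}, arXiv:1901.09480.
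\bibitem{ST} S. Szarek and N. Tomczak-Jaegermann, \emph{On nearly Euclidean decomposition for some classes of Banach spaces}, Compositio Math. 40 (1980), 367--385.
\bibitem{TJ} N. Tomczak-Jaegermann, \emph{The moduli of smoothness and convexity and the Rademacher averages of trace classes $S_p$ $(1\leq p<\infty)$}, Studia Math. 50 (1974), 163--182.
\end{thebibliography}

\end{document}
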